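\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Dimension distortion in foliated spaces: a short proof]{A short proof of the dimension distortion theorem for Sobolev mappings in foliated metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev mapping, Hausdorff dimension, Poincar\'e inequality, foliation, covering lemma}
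\subjclass[2020]{Primary 46E36, 28A78; Secondary 30L99}

\begin{document}

\begin{abstract}
Balogh, Tyson and Wildrick estimated how many leaves of a David--Semmes regular foliation of a metric measure space can be sent by a supercritical Sobolev mapping to sets of large Hausdorff dimension. We give a short proof of their theorem. It consists of Morrey's estimate and one elementary covering lemma, used once in the domain and once in the space of leaves. The same argument yields their universal bound on dimension increase. It also shows that regularity of the foliation is not needed: the theorem holds for the fibers of any locally Lipschitz mapping, with the Hausdorff dimension of the fibers in place of the regularity exponent.
\end{abstract}

\maketitle

\section{Introduction}

Slice $\R^n$ into parallel lines. A continuous Sobolev mapping is absolutely continuous along almost all of them, so the typical line has an image of dimension at most one. The remaining lines may be crumpled into sets of larger dimension. When the Sobolev exponent exceeds $n$, one can say both how large this dimension can be and how rarely a given value is reached. Balogh, Tyson and Wildrick \cite{BTW} carried both statements over to metric spaces. The purpose of this note is to prove them in a simpler way.

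We work throughout under the following hypotheses from \cite{BTW}, whose terms are defined in Sections \ref{setting} and \ref{morrey-section}.

\begin{itemize}
\item[(H)] $1\le Q<p<\infty$; the metric measure space $(X,d,\mu)$ is proper, is locally $Q$-homogeneous, and supports a local $Q$-Poincar\'e inequality; $Y$ is a metric space; and $f\colon X\to Y$ is continuous and has an upper gradient $g\in L^p_{\rm loc}(X)$.
\end{itemize}

We write $\cH^s$ for Hausdorff measure and $\dim$ for Hausdorff dimension. The first statement applies to every subset of $X$.

\begin{theorem}\label{universal}
Assume {\rm (H)} and let $E\subseteq X$. If $s>0$ and $\cH^s(E)=0$, then $\cH^{ps/(p-Q+s)}(f(E))=0$. In particular,
\begin{equation}\label{universal-estimate}
\dim f(E)\le \frac{p\dim E}{p-Q+\dim E},
\end{equation}
and $\cH^Q(E)=0$ implies $\cH^Q(f(E))=0$.
\end{theorem}

The last two assertions form \cite[Theorem 1.1]{BTW}. Their Euclidean predecessors are due to Gehring and V\"ais\"al\"a \cite{GV} for quasiconformal mappings and to Kaufman \cite{Kaufman} for Sobolev mappings. See \cite{Tyson} for a survey and \cite{AC} for extensions to other dimensions and function spaces.

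For the second statement, the projection along parallel lines is replaced by a local version, introduced in \cite{BTW}, of the regular mappings of David and Semmes \cite{DS}.

\begin{definition}\label{regular}
Let $\pi$ map $X$ onto a proper metric space $W$. We call $(X,W,\pi)$ an \emph{$s$-foliation}, with \emph{leaves} $\pi^{-1}(a)$, if each compact $K\subseteq X$ has two properties. First, $\pi$ is Lipschitz on $K$. Second, for some $C\ge1$ and $r_0>0$, each set $K\cap\pi^{-1}(B(a,r))$ with $a\in W$ and $r<r_0$ lies in a union of at most $Cr^{-s}$ balls of radius $Cr$.
\end{definition}

The main result of \cite{BTW}, Theorem 1.4 there, reads as follows.

\begin{theorem}[Balogh--Tyson--Wildrick]\label{foliation}
Assume {\rm (H)}, and let $(X,W,\pi)$ be an $s$-foliation with $0<s<Q$. If $s<\alpha\le \frac{ps}{p-Q+s}$, then
\begin{equation}\label{foliation-estimate}
\dim\{a\in W:\dim f(\pi^{-1}(a))\ge\alpha\}\le (Q-s)-p\left(1-\frac{s}{\alpha}\right).
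\end{equation}
\end{theorem}

The case of parallel subspaces of $\R^n$ is due to Balogh, Monti and Tyson \cite{BMT}. We obtain Theorem \ref{foliation} from a more general fact that is easier to prove: inside most leaves, the bound \eqref{universal-estimate} improves.

\begin{theorem}\label{fibers}
Assume {\rm (H)}. Let $W$ be any metric space, let $\pi\colon X\to W$ be Lipschitz on compact sets, and let $t>0$. Then for $\cH^t$-almost every $a\in W$, every set $E\subseteq\pi^{-1}(a)$ satisfies
\begin{equation}\label{fiber-estimate}
\dim f(E)\le\frac{p\dim E}{p-Q+t+\dim E}.
\end{equation}
\end{theorem}

The proof in \cite{BTW} first shows that the exceptional set is $\sigma$-compact. It extracts a compact subset of finite positive Hausdorff measure, puts a Frostman measure on it, and integrates a doubly indexed covering estimate against that measure. Since Morrey's estimate involves dilated balls, which may overlap, it also needs the maximal function theorem and an auxiliary exponent $q<p$. In the sequel \cite{BTW2}, the same authors treat foliations of the Heisenberg group by adapting Gehring's proof of absolute continuity on lines \cite{Gehring}. There the leaves are isometric to Euclidean spaces and are covered by equal balls with bounded overlap, and the parameter space is Euclidean. Bishop, Hakobyan and Williams \cite{BHW} prove related estimates for quasisymmetric mappings of products, using the modulus of families of measures.

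Our argument uses none of these tools. Call a ball of radius $r$ heavy if the integral of $g^p$ over it exceeds a fixed power of $r$ times a large constant. At points that are not centers of heavy balls, $f$ is H\"older continuous with the right exponent. At any other point we take a heavy ball of nearly the largest possible radius. Its dilates are not heavy, so Morrey's estimate bounds the image of the enlarged ball in terms of the integral over the ball itself. Overlap therefore never has to be counted. The only covering result we quote is the $5B$-covering theorem, and Morrey's estimate is proved below from the definitions.

The ingredients have precedents. The covering lemma is a form of Cartan's lemma \cite{Cartan}. H\"older continuity away from heavy points is the idea behind the quasicontinuity theorems of Mal\'y \cite{Maly} and of Haj\l asz and Kinnunen \cite{HKi}. Selecting radii at which the energy is controlled, before applying a covering theorem, appears in the work of Mal\'y and Martio on Lusin's condition (N) \cite{MM}. Kaufman \cite{Kaufman} used a stopping time argument for box dimension. Transferring the energy to the space of leaves comes from Gehring's method, as used in \cite{BTW2}. What we add is Proposition \ref{key}, which combines these ideas into one criterion valid for arbitrary sets, and its consequence, Theorem \ref{fibers}. The latter also establishes the weaker of the two estimates asked about in \cite[Section 7]{BTW}; see Remark \ref{hat}. We do not revisit the sharpness and prevalence theorem of \cite{BTW}.

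Section \ref{setting} fixes notation and contains the covering lemma, and Section \ref{morrey-section} recalls Morrey's estimate. Theorem \ref{universal} is proved in Section \ref{universal-section}, and Theorems \ref{foliation} and \ref{fibers} in Section \ref{foliation-section}. Section \ref{examples} gives examples and a question.

\section{Metric measure spaces and a covering lemma}\label{setting}

Balls $B=B(x,r)$ are open and come with a specified center and radius, and $\tau B=B(x,\tau r)$. A space is \emph{proper} if its closed balls are compact. The measure $\mu$ is Borel, and is positive and finite on balls. For $s>0$, the Hausdorff content $\cH^s_\infty(E)$ is the infimum of $\sum_i(\diam U_i)^s$ over all countable covers $\{U_i\}$ of $E$. It has the same null sets as $\cH^s$. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on fixed data.

The space $X$ is \emph{locally $Q$-homogeneous} if for each compact $K$ there is $R>0$ such that
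\begin{equation}\label{homogeneous}
\mu(B(x,r_2))\lesssim (r_2/r_1)^Q\mu(B(x,r_1))\qquad (x\in K,\ 0<r_1\le r_2\le R).
\end{equation}
By compactness, $\inf_{x\in K}\mu(B(x,R))>0$. Hence
\begin{equation}\label{lower}
\mu(B(x,r))\gtrsim r^Q\qquad(x\in K,\ 0<r\le R).
\end{equation}
In particular, an $r$-separated subset of $K$ has $O(r^{-Q})$ points as $r\to0$, and so $\dim X\le Q$.

The $5B$-covering theorem \cite[Theorem 1.2]{Heinonen} states that any family of balls of bounded radii in a metric space has a disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the original family.

Let $m$ be a finite Borel measure on a metric space $Z$, and let $u,M>0$. With respect to $(m,u,M)$, we say that a ball $B(z,r)$ is \emph{heavy} if
$$m(B(z,r))>Mr^u,$$
and that a point is \emph{heavy} if it is the center of a heavy ball. Note that every heavy ball has radius less than $(m(Z)/M)^{1/u}$.

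\begin{lemma}\label{cartan}
Let $H\subseteq Z$ be a set of heavy points. There are at most countably many disjoint heavy balls $B_i=B(z_i,r_i)$, with $z_i\in H$, such that $H\subseteq\bigcup_i5B_i$ and no ball $B(z_i,r)$ with $r\ge 2r_i$ is heavy.
\end{lemma}

\begin{proof}
At each $z\in H$, choose a heavy ball whose radius is more than half the supremum of the radii of the heavy balls centered at $z$. Apply the $5B$-covering theorem to these balls. The resulting subfamily is at most countable, since its members are disjoint and have positive measure.
\end{proof}

The set $N$ of points that are heavy for every $M$ therefore satisfies
$$\cH^u_\infty(N)\le\sum_i(10r_i)^u\le 10^um(Z)/M$$
for every $M$. This gives the familiar fact that
\begin{equation}\label{density}
\sup_{r>0}\frac{m(B(z,r))}{r^u}<\infty\qquad\text{for $\cH^u$-almost every $z\in Z$.}
\end{equation}

\section{Upper gradients and Morrey's estimate}\label{morrey-section}

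A Borel function $g\colon X\to[0,\infty]$ is an \emph{upper gradient} of $f$ if $d_Y(f(x),f(y))\le\int_\gamma g\,ds$ whenever $\gamma$ is a rectifiable curve from $x$ to $y$. The space $X$ supports a \emph{local $Q$-Poincar\'e inequality} if for each compact $K$ there are $\tau\ge1$ and $R>0$ such that
$$\fint_B|v-v_B|\,d\mu\lesssim\diam B\left(\fint_{\tau B}h^Q\,d\mu\right)^{1/Q}$$
for all balls $B$ centered in $K$ of radius less than $R$, all continuous $v\colon X\to\R$, and all upper gradients $h$ of $v$. Here $v_B=\fint_Bv\,d\mu$ is the mean of $v$ on $B$.

Given a nonempty compact set $K\subseteq X$, we define a compact set $K'$ and a finite Borel measure $\lambda$ by
\begin{equation}\label{lambda}
K'=\{x\in X:\dist(x,K)\le1\},\qquad\lambda(U)=\int_{U\cap K'}g^p\,d\mu.
\end{equation}
The following estimate is standard; see Haj\l asz and Koskela \cite{HKo}. It is quoted as a known result in \cite{BTW}, and we include the usual telescoping proof only for completeness.

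\begin{proposition}[Morrey's estimate]\label{morrey}
Assume {\rm (H)}, and let $K$ and $\lambda$ be as in \eqref{lambda}. There are $\sigma\ge1$ and $R>0$ such that
\begin{equation}\label{morrey-estimate}
\bigl(\diam f(B(x,r))\bigr)^p\lesssim r^{p-Q}\lambda(B(x,\sigma r))\qquad(x\in K,\ 0<r<R).
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau$ be the dilation factor in the Poincar\'e inequality for $K'$, and put $\sigma=2\tau$. Choose $R\le1/\sigma$ so that \eqref{homogeneous}, \eqref{lower} and the Poincar\'e inequality hold for $K'$ at all radii up to $3R$. Fix $x\in K$ and $r<R$. The function $v=d_Y(f(\cdot),f(x))$ is continuous and has $g$ as an upper gradient.

For $z\in B(x,r)$, set $B_0=B(x,2r)$ and $B_k=B(z,2^{1-k}r)$ for $k\ge1$. These balls decrease, and $\tau B_k\subseteq B(x,\sigma r)\subseteq K'$. Also $\mu(B_k)\lesssim\mu(B_{k+1})$ by \eqref{homogeneous}; for $k=0$, use $B_0\subseteq B(z,3r)$. The Poincar\'e inequality, H\"older's inequality and \eqref{lower} give
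$$|v_{B_{k+1}}-v_{B_k}|\lesssim\fint_{B_k}|v-v_{B_k}|\,d\mu\lesssim 2^{-k}r\left(\fint_{\tau B_k}g^p\,d\mu\right)^{1/p}\lesssim(2^{-k}r)^{1-Q/p}\lambda(B(x,\sigma r))^{1/p}.$$
Since $p>Q$ and $v_{B_k}\to v(z)$, summing over $k$ yields $|v(z)-v_{B_0}|\lesssim r^{1-Q/p}\lambda(B(x,\sigma r))^{1/p}$. This applies to $x$ as well as to $z$, and $d_Y(f(z),f(x))=|v(z)-v(x)|$.
\end{proof}

\section{Universal bounds on dimension increase}\label{universal-section}

All three theorems rest on the next proposition. It says that the distortion of a set is smaller when $f$ has little energy near that set.

\begin{proposition}\label{key}
Assume {\rm (H)}, and let $K$ and $\lambda$ be as in \eqref{lambda}. Let $s>0$ and $b\ge0$. Suppose that a nonempty set $E\subseteq K$ satisfies
$$\cH^s(E)=0\qquad\text{and}\qquad I:=\int_X\dist(y,E)^{-b}\,d\lambda(y)<\infty,$$
where the integrand is $1$ if $b=0$. Then
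$$\cH^\alpha(f(E))=0\qquad\text{for}\qquad\alpha=\frac{ps}{p-Q+s+b}.$$
\end{proposition}

\begin{proof}
Let $\sigma$ and $R$ be as in Proposition \ref{morrey}. We use the word heavy with respect to $(\lambda,s+b,M)$, where $M$ is so large that all heavy balls have radius less than $R/5$. Implicit constants will not depend on $M$. If $x\in K$, $r<R$, and $B(x,\sigma r)$ is not heavy, then \eqref{morrey-estimate} gives
\begin{equation}\label{light}
\bigl(\diam f(B(x,r))\bigr)^\alpha\lesssim\bigl(Mr^{p-Q+s+b}\bigr)^{\alpha/p}=M^{\alpha/p}r^s.
\end{equation}

Let $H$ be the set of heavy points of $E$. Since $\cH^s(E)=0$, we can cover $E\setminus H$ by balls centered in $E\setminus H$ whose radii $\rho_j<R$ have $\sum_j\rho_j^s$ as small as we like. Estimate \eqref{light} applies to each of these balls, so $\cH^\alpha_\infty(f(E\setminus H))=0$.

Now cover $H$ by the balls $5B_i$ of Lemma \ref{cartan}. As $5\sigma B_i$ is not heavy, \eqref{light} applies to $5B_i$. As $B_i$ is heavy, $r_i^s<M^{-1}r_i^{-b}\lambda(B_i)$. Hence
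$$\cH^\alpha_\infty(f(E))\lesssim M^{\alpha/p}\sum_ir_i^s\le M^{\alpha/p-1}\sum_ir_i^{-b}\lambda(B_i)\le M^{\alpha/p-1}I.$$
The last step holds because the balls $B_i$ are disjoint and $\dist(y,E)<r_i$ for $y\in B_i$. Since $\alpha<p$, the right side tends to zero as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
The space $X$ is a countable union of compact sets, so we may assume that $E$ lies in one of them. The first assertion is then Proposition \ref{key} with $b=0$, for which $I=\lambda(X)<\infty$. Letting $s\downarrow\dim E$ gives \eqref{universal-estimate}, and taking $s=Q$ gives the last assertion.
\end{proof}

\section{Lipschitz foliations of a metric space}\label{foliation-section}

It remains to check that the integral $I$ is finite for subsets of most leaves.

\begin{proof}[Proof of Theorem \ref{fibers}]
The right side of \eqref{fiber-estimate} increases with $\dim E$, and $X$ is a countable union of compact sets. We may therefore fix a compact set $K$ and consider only nonempty sets $E\subseteq K$. Let $K'$ and $\lambda$ be as in \eqref{lambda}, and let $L\ge1$ be a Lipschitz constant for $\pi$ on $K'$. Define a finite Borel measure on $W$ by $\nu(U)=\lambda(\pi^{-1}(U))$.

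By \eqref{density}, for $\cH^t$-almost every $a\in W$ there is a constant $C_a$ such that $\nu(B(a,r))\le C_ar^t$ for all $r>0$. Fix such a point $a$, and let $E\subseteq K\cap\pi^{-1}(a)$. For $y\in K'$ we have $d_W(\pi(y),a)\le L\dist(y,E)$. So for $0<b<t$,
$$\int_X\dist(y,E)^{-b}\,d\lambda(y)\le L^b\int_Wd_W(w,a)^{-b}\,d\nu(w)=bL^b\int_0^\infty\frac{\nu(B(a,r))}{r^{b+1}}\,dr<\infty.$$
Proposition \ref{key} now gives $\dim f(E)\le ps/(p-Q+s+b)$ for every $s>\dim E$. Let $s\downarrow\dim E$ and $b\uparrow t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{foliation}]
By Definition \ref{regular}, each leaf meets each compact set in a set of finite $\cH^s$ measure, so each leaf has dimension at most $s$. Let $\beta$ be the right side of \eqref{foliation-estimate}. Then $p-Q+\beta+s=ps/\alpha$, and the upper bound on $\alpha$ says that $\beta\ge0$. For any $t>\beta$, Theorem \ref{fibers} shows that
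$$\dim f(\pi^{-1}(a))\le\frac{ps}{p-Q+t+s}<\frac{ps}{p-Q+\beta+s}=\alpha$$
for $\cH^t$-almost every $a$. The set in \eqref{foliation-estimate} is thus $\cH^t$-null for every $t>\beta$.
\end{proof}

\begin{remark}\label{hat}
The covering condition in Definition \ref{regular} served only to bound the dimension of the leaves, and the assumption $\alpha>s$ was not used. So let $\pi$ be any mapping that is Lipschitz on compact sets, and put $\hat s=\sup_a\dim\pi^{-1}(a)$. The same proof gives
\begin{equation}\label{hat-estimate}
\dim\{a\in W:\dim f(\pi^{-1}(a))\ge\alpha\}\le\hat\beta:=(Q-\hat s)-p\left(1-\frac{\hat s}{\alpha}\right)
\end{equation}
for $0<\alpha\le p\hat s/(p-Q+\hat s)$. For larger $\alpha$ the set is empty, by Theorem \ref{universal}. It contains every $a$ with $\cH^\alpha(f(\pi^{-1}(a)))>0$. Hence the weaker of the two estimates involving $\hat s$ proposed in \cite[Section 7]{BTW} holds for every foliation.

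When $\hat\beta>0$ we may also take $t=\hat\beta$ in Theorem \ref{fibers}, which gives the endpoint statement
$$\cH^{\hat\beta}\bigl(\{a\in W:\dim f(\pi^{-1}(a))>\alpha\}\bigr)=0.$$
\end{remark}

\section{Examples and a question}\label{examples}

\subsection{Euclidean foliations}
For the orthogonal projection of $\R^n$ along an $m$-dimensional subspace, \eqref{hat-estimate} is the dimension bound $(n-m)-p(1-m/\alpha)$ of \cite{BMT}. That bound is sharp \cite[Theorem 1.4]{BMT}, so \eqref{hat-estimate} cannot be improved in general. Theorem \ref{fibers} applies equally to the level sets of any Lipschitz mapping on $\R^n$, such as the distance to a closed set. Their dimension may vary from one level to the next.

\subsection{Left cosets in the Heisenberg group}
Let $\V$ be a horizontal subgroup of dimension $m$ in the Heisenberg group $\Heis^n$, for which $Q=2n+2$. The left cosets $a*\V$ are the fibers of a projection onto the vertical complement $\V^\perp$. This projection is Lipschitz on compact sets when $\V^\perp$ carries the Euclidean metric \cite[Section 6.3]{BTW}. The cosets have dimension $m$, but Theorem \ref{foliation} is applied in \cite{BTW} with $s=m+1$. Estimate \eqref{hat-estimate} avoids this loss. It gives
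$$\dim_{\R^{2n+1}}\{a\in\V^\perp:\dim f(a*\V)\ge\alpha\}\le(2n+2-m)-p\left(1-\frac m\alpha\right)$$
for $m\le\alpha\le pm/(p-2n-2+m)$. This is one of the two estimates in the main theorem of \cite{BTW2}. The other one is better when $\alpha<pm/(p-2)$ and does not follow from our results. Thus \eqref{hat-estimate} is not optimal for every foliation.

\begin{question}
Which geometric conditions on $\pi$ guarantee that equality in \eqref{hat-estimate} is attained by some mapping $f$ satisfying (H)?
\end{question}

\end{document}
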